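# Tunneling doublets of the Rabi model from the critical region to deep strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above a critical coupling, the low-lying levels of the Rabi model form doublets whose splittings set the tunneling rate of the oscillator. We derive a single formula for these splittings. We prove that its relative error is at most $C/S$ once the barrier action $S$ exceeds a fixed constant, with $C$ independent of the coupling, the qubit frequency and the doublet index. The order $1/S$ is optimal. The proof rests on an exact factorization of the phase difference between the two parities, which does not pass through the Born–Oppenheimer approximation. For the lowest doublets we obtain an explicit expression covering the polaron limit, the slow-oscillator limit, the crossover between them and the approach to the critical point.

## I. Introduction

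A two-level system coupled to one oscillator entered quantum optics as a model of the maser [1] and solid-state physics as the two-site polaron [2]. In both fields, a sufficiently strong coupling displaces the oscillator in one of two opposite directions, and a basic question is how fast it tunnels between them.

With energies in units of the oscillator quantum $\hbar\omega_0$, the Hamiltonian is

$$H=\hat a^\dagger\hat a+g\,\sigma_z(\hat a+\hat a^\dagger)+\Delta\,\sigma_x .\tag{1}$$

Here $g=\lambda/\omega_0>0$ is the coupling and $2\Delta=\Omega/\omega_0>0$ is the qubit frequency. We write $L=4g^2$ and $\epsilon=\Delta/2g^2$. The parity $\sigma_x(-1)^{\hat a^\dagger\hat a}$ is conserved, and $E_{\pm,N}$ denotes the $N$th level of parity $\pm$, counted from $N=0$.

The available approximations divide according to the size of $\Delta$. For small $\Delta$, perturbation theory in displaced number states gives splittings proportional to Laguerre polynomials [3]. For large $\Delta$, the qubit creates an effective potential, which becomes a double well when $\epsilon<1$ [4,5]. Irish and Gea-Banacloche [6] treated this regime variationally and found the ground splitting

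$$E_{+,0}-E_{-,0}\simeq 2\Delta(1-\epsilon^2)\,e^{-2g^2(1-\epsilon^2)} .\tag{2}$$

In polaron theory, separate formulas are used for the two limits [2,7], with a crossover between them [8].

General semiclassical theory suggests how the limits should join. The Landau–Lifshitz splitting [9] must be corrected for low levels by Furry's factor [10]. A crossing of diabatic curves under the barrier supplies a further Gamma-function factor. This factor occurs in the Zhu–Nakamura theory [11], and Benderskii, Vetoshkin and Kats [12] applied it to tunneling splittings. Their work is the closest to ours. It uses formal asymptotic matching, with the local Massey parameter as the argument of the Gamma function.

Rigorous work has addressed other questions. The spectrum is given exactly by the zeros of transcendental functions [13], for which monodromy [14] and determinant [15] representations are known. There are theorems on high levels at fixed parameters [16], on level counting [17], and on the degenerate limit $g\to\infty$ [18]. The lowest levels of weakly coupled two-channel Schrödinger operators have also been analyzed [19]. We know of no bound on the relative error of a Rabi splitting that remains valid as $\Delta$ and $N$ grow with $g$.

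In this paper we prove such a bound for every doublet with a large barrier action. Section II presents the formula and its limits. Section III derives two exact relations, and Sec. IV evaluates them in terms of the effective potential. Section V discusses experimental consequences, and Sec. VI concludes.

## II. Uniform solution for the tunneling doublets

Let $\epsilon<1$. The effective potential is [4]

$$V(q)=\tfrac12q^2-\sqrt{\Delta^2+2g^2q^2}-\tfrac12 .$$

An energy between its minimum and $V(0)$ has turning points $\pm q_1,\pm q_2$, with $0<q_1<q_2$. Define

$$n=\frac1\pi\int_{q_1}^{q_2}\!\sqrt{2(E-V)}\,dq,\qquad S=\int_{-q_1}^{q_1}\!\sqrt{2(V-E)}\,dq,\qquad \nu=n-E-g^2-\tfrac12 .\tag{3}$$

The classical frequency in one well is $\omega=(dn/dE)^{-1}$, and we shall see that $\nu>0$. We also need

$$\gamma_1(n)=\frac{\sqrt{2\pi}\,n^ne^{-n}}{\Gamma(n+\frac12)},\qquad \gamma_2(\nu)=\frac{\sqrt{2\pi\nu}\,\nu^\nu e^{-\nu}}{\Gamma(1+\nu)} .$$

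These are the functions that appear in Refs. [10] and [12]. Both are bounded and tend to 1 at large argument.

Throughout, $C$ and the constants implied by $O(\cdot)$ are absolute, except in explicitly stated limits. The notation $A\asymp B$ means that $A/B$ lies between two positive absolute constants.

**Theorem.** *There are absolute constants $S_*$ and $C$ with the following property. Let $0<\epsilon<1$ and $N\ge0$. Suppose that $n(E_N)=N+\frac12$ at an energy $E_N$ below the barrier, and that $S(E_N)\ge S_*$. Then $|E_{\pm,N}-E_N|\le C\omega/S$, and*

$$E_{+,N}-E_{-,N}=\frac{\omega}{\pi}\,\gamma_1(N+\tfrac12)\,\gamma_2(\nu)\,e^{-S}\,(1+\mathcal R),\qquad|\mathcal R|\le \frac CS ,\tag{4}$$

*where $\omega$, $S$ and $\nu=N-g^2-E_N$ are evaluated at $E_N$.*

Thus the nonadiabatic factor is controlled by the depression of the doublet below the unperturbed level $N-g^2$. No separate restriction is placed on $\Delta/g$, on $1-\epsilon$ or on $N$.

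For low doublets the integrals can be eliminated. Put

$$\bar\omega=\sqrt{1-\epsilon^2},\qquad \nu_0=\frac{\Delta^2}{4g^2},\qquad S_0=2g^2\big(\bar\omega-\epsilon^2\operatorname{artanh}\bar\omega\big),\qquad K=\frac{16g^2\bar\omega^3}{\epsilon^2}\Big(\frac{1-\bar\omega}{1+\bar\omega}\Big)^{\bar\omega}.$$

**Corollary.** *If $(N+1)^2/S_0$ is smaller than a suitable absolute constant, then for all $0<\epsilon<1$*

$$E_{+,N}-E_{-,N}=\sqrt{\frac2\pi}\;\bar\omega\,\frac{K^{N+1/2}}{N!}\,\gamma_2(\nu_0)\,e^{-S_0}\Big[1+O\Big(\frac{(N+1)^2}{S_0}\Big)\Big].\tag{5}$$

For $\nu_0\to\infty$, Eq. (5) is the single-band semiclassical result. For $g\to\infty$ at fixed $N$ and bounded $\nu_0$, it becomes

$$E_{+,N}-E_{-,N}\simeq 2\Delta\,\frac{(4g^2)^{N+\nu_0}\,e^{-2g^2}}{N!\,\Gamma(1+\nu_0)} .$$

This contains the polaron limit and shows that the limit requires $\nu_0\ln g\to0$. Near the critical point, $S_0\simeq\frac43g^2\bar\omega^3$ and $K\simeq12S_0$, as for a quartic double well.

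The exponent in Eq. (2) exceeds $S_0$ by

$$2g^2(1-\bar\omega)\big[(1+\bar\omega)\operatorname{artanh}\bar\omega-\bar\omega\big]>0 .\tag{6}$$

At every fixed $\epsilon$, therefore, Eq. (2) is too small by a factor that grows exponentially with $g^2$.

The error order in Eq. (4) cannot be improved. Take $N=0$ and let $\Delta\to0$ at fixed $g$, so that the exact splitting is asymptotic to $2\Delta e^{-L/2}$. In this limit $\omega\to1$, and the integrals of Sec. IV A give

$$\frac{\nu}{\Delta^2}\to\frac1{L\sqrt{1-2/L}},\qquad S\to\frac L2-\frac12-\frac12\ln 2L+\frac1{4L}+O(L^{-2}).$$

Hence $\mathcal R\to-1/(4L)+O(L^{-2})$, which is asymptotic to $-1/(8S)$.

## III. Exact relations for the doublet energies

Write $x=E+g^2$ and $y=x+\frac12$. This section applies at all real energies and all couplings.

### A. Phases of the two parities

In the Bargmann representation, $\hat a^\dagger=z$ and $\hat a=d/dz$. The eigenvalue equation is [13]

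$$(z+g)\psi_1'=(E-gz)\psi_1-\Delta\psi_2,\qquad (z-g)\psi_2'=(E+gz)\psi_2-\Delta\psi_1 .$$

An eigenstate of parity $\pm$ is an entire solution with $\psi_2(z)=\pm\psi_1(-z)$, and it may be chosen real on the real axis. Set

$$\psi_1=(g+z)^xe^{-gz}\alpha,\qquad \psi_2=(g-z)^xe^{gz}\beta ,$$

with principal powers in the upper half-plane. Then

$$\alpha'=-\Delta\frac{(g-z)^xe^{2gz}}{(g+z)^{x+1}}\,\beta,\qquad \beta'=\Delta\frac{(g+z)^xe^{-2gz}}{(g-z)^{x+1}}\,\alpha .\tag{7}$$

This system is traceless, so its Wronskians are constant.

The standard theory of an irregular singularity of rank one [20] supplies a unique solution with $\beta=1+O(1/z)$ and $\psi_1/\psi_2=O(1/z)$ as $z\to\infty$ in $\operatorname{Re}z\le0$. It is entire in $x$ and $\Delta$, and its $\psi_j$ are real for $z<-g$. We call it the reference solution. Its values at $z=0$, reached through the upper half-plane, are denoted by $\alpha_0,\beta_0$.

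On the ray $z=igs$, $s\ge0$, put

$$w=\sqrt{1+s^2},\qquad m=g^2w^2-y,\qquad\chi=g^2s-y\arctan s .$$

Equation (7) becomes $d\alpha/ds=-i\Delta e^{2i\chi}\beta/w$ and $d\beta/ds=i\Delta e^{-2i\chi}\alpha/w$. It conserves $|\beta|^2-|\alpha|^2$, so $|\beta_0|^2-|\alpha_0|^2=1$. We may therefore define

$$\Theta_\pm=\pi x+\arg(\beta_0\mp\alpha_0),$$

with the argument continuous in $(x,\Delta)$ and zero at $\Delta=0$.

The levels obey

$$\Theta_\pm(E_{\pm,N})=\pi N ,\tag{8}$$

which is a phase form of the known exact spectral conditions [13,14]. To prove it, take the Wronskian of an eigenstate with the reference solution. On $z<-g$ it is $e^{-i\pi x}$ times a real number. At $z=0$ it equals $g^{-x}\psi_1(0)(\beta_0\mp\alpha_0)$, where the eigenstate's $\psi_1(0)$ is real and nonzero. Hence $\Theta_\pm/\pi$ is an integer. This integer is continuous in $\Delta$, and it equals $N$ at $\Delta=0$.

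Since $(\beta_0+\alpha_0)\overline{(\beta_0-\alpha_0)}=1+2i\operatorname{Im}(\alpha_0\bar\beta_0)$ has positive real part, we also have

$$\Theta_--\Theta_+=\arctan T,\qquad T=2\operatorname{Im}(\alpha_0\bar\beta_0).\tag{9}$$

The phases can be computed from one real equation. On the ray, there are solutions of the form $\mathcal A(s)\,(e^{i(\chi-\theta)},e^{-i(\chi-\theta)})$ with $\mathcal A>0$, where

$$\frac{d\theta}{ds}=\frac{m+\Delta w\cos2\theta}{w^2}.$$

Choose $\theta(0)=0$ for parity $+$ and $\theta(0)=\pi/2$ for parity $-$. Evaluating the Wronskian with the reference solution at $s=0$ and at $s=\infty$ gives

$$\Theta_\pm=\pi x+\theta(0)+\lim_{s\to\infty}(\chi-\theta).\tag{10}$$

The convergence is locally uniform in the parameters, and the branches agree at $\Delta=0$, so no multiple of $2\pi$ is lost.

By comparison of solutions, $\theta(s)$ decreases with $y$. The $y$-derivative of $\pi x+\chi$ is at least $\pi/2$. Thus $\Theta_\pm$ is strictly increasing in $E$, and Eq. (8) determines each level uniquely.

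### B. Factorization of the phase difference

On $r>0$ consider the two equations

$$(rZ_1')'=\Big[\frac{L^2r}4+Ly+\frac{\Delta^2}{1+r}\Big]Z_1,\qquad 
\big((1+r)Z_2'\big)'=\Big[\frac{L^2(1+r)}4-Ly+\frac{\Delta^2}{r}\Big]Z_2 .\tag{11}$$

Fix their solutions by $Z_1\sim r^{-x-1}e^{-Lr/2}$ and $Z_2\sim r^xe^{-Lr/2}$ at infinity. Define the Jost functions

$$J_1=-\lim_{r\to0}rZ_1',\qquad J_2=\lim_{r\to0}Z_2 .$$

Each is a Wronskian with a solution analytic at $r=0$, and so is entire in $x$. We now show that

$$T=\frac{2\pi\Delta}{L}\,e^{-L/2}J_1J_2 .\tag{12}$$

Both sides are analytic in $x$, so it suffices to take $-1<x<0$.

Put $z=-g(1+2r)$ and $\phi_j=(2g)^{-x}e^{2g^2+gz}\psi_j$. The reference solution satisfies

$$r\phi_1'=x\phi_1-\Delta\phi_2,\qquad(1+r)(\phi_2'+L\phi_2)=x\phi_2-\Delta\phi_1,\tag{13}$$

with $\phi_2\sim r^xe^{-Lr}$. Near $r=0$ it has the form $\phi_j=A_j(r)+r^xB_j(r)$, where $A_j,B_j$ are real and analytic and $B_2(0)=0$.

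On $-g<z<g$ the system (7) is real, so $\operatorname{Im}(\alpha\bar\beta)$ is constant there. In this interval $r^x=e^{-i\pi x}|r|^x$. As $z\to-g$ we find $\alpha\to e^{-L/2-i\pi x}B_1(0)$ and $\beta\to A_2(0)$. Therefore

$$T=-2e^{-L/2}\sin(\pi x)\,B_1(0)A_2(0).\tag{14}$$

We identify the two coefficients by an Euler transformation, a known symmetry of the confluent Heun equation [21]. Define

$$\mathcal I^\mu\phi(r)=\frac1{\Gamma(\mu)}\int_0^\infty u^{\mu-1}\phi(r+u)\,du .$$

This operator commutes with $d/dr$. It satisfies $\mathcal I^\mu(r\phi)=r\mathcal I^\mu\phi+\mu\mathcal I^{\mu+1}\phi$ and $(\mathcal I^{\mu+1}\phi)'=-\mathcal I^\mu\phi$. For $\Phi_j=\mathcal I^{-x}\phi_j$, Eq. (13) gives, after one differentiation of its second member,

$$r\Phi_1'=-\Delta\Phi_2,\qquad\big[(1+r)(\Phi_2'+L\Phi_2)\big]'+xL\Phi_2=\frac{\Delta^2}{r}\Phi_2 .$$

Matching at infinity yields $\Phi_2=L^xe^{-Lr/2}Z_2$. As $r\to0$, the defining integral gives $\Phi_1\sim B_1(0)\ln(1/r)/\Gamma(-x)$. The first equation then implies

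$$B_1(0)=\Gamma(-x)\,\Delta L^xJ_2 .$$

For the other coefficient, set $\tilde\phi_1=r^{-x}(1+r)^{-x-1}\phi_1$ and $\tilde\phi_2=r^{-x-1}(1+r)^{-x}\phi_2$. These satisfy Eq. (13) with $x\to-x-1$ and with the factors $r$ and $1+r$ interchanged. The same calculation gives $\mathcal I^{x+1}\tilde\phi_2=L^{-x-1}e^{-Lr/2}Z_1$. Comparing the coefficients of $\ln(1/r)$,

$$A_2(0)=\Gamma(1+x)\,L^{-x-1}J_1 .$$

Substitution in Eq. (14), with $\Gamma(-x)\Gamma(1+x)=-\pi/\sin\pi x$, proves Eq. (12).

The exponentially small quantity $T$ is now a product, so relative estimates of its factors suffice.

## IV. Effective potential barrier

From here on $\epsilon<1$ and $-g^2\epsilon^2<y<g^2-\Delta$, which is the energy range of Eq. (3). A subscript $y$ denotes a derivative.

### A. Action integrals

The equation $(\rho-y/g^2)(1-\rho)=\epsilon^2$ has roots $0<\rho_1<\rho_2<1$. Write $\rho_j=\sin^2\vartheta_j$ with $0<\vartheta_j<\pi/2$, and define

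$$\zeta=\frac{\rho_1}{\rho_2},\qquad a=\sin(\vartheta_2-\vartheta_1),\qquad b=\sin(\vartheta_2+\vartheta_1),\qquad w_\pm=\cos(\vartheta_2\mp\vartheta_1)=\epsilon\pm\sqrt{\rho_1\rho_2}.$$

Then $a<b$ and $ab=\rho_2-\rho_1$. Also $(b+a)/2=\sqrt{\rho_2(1-\rho_1)}$ and $(b-a)/2=\sqrt{\rho_1(1-\rho_2)}$. The two momenta that we need are

$$P=\sqrt{m^2-\Delta^2w^2}=g^2\sqrt{(s^2+a^2)(s^2+b^2)},\qquad p(\rho)=\frac L2\sqrt{\frac{\rho-\rho_1}{\rho}}\sqrt{\frac{\rho-\rho_2}{\rho-1}} .$$

They reproduce the actions of the effective potential:

$$\pi n=\int_0^{\rho_1}|p|\,d\rho,\qquad S=\int_{\rho_1}^{\rho_2}p\,d\rho,\qquad\pi\nu=\int_{\rho_2}^1|p|\,d\rho=\int_0^\infty\frac{m-P}{w^2}\,ds .\tag{15}$$

To check this, differentiate with respect to $\Delta^2$ at fixed $g$ and $y$. Let $\mathsf M$ be the arithmetic–geometric mean. For $e_1<\dots<e_4$, put $e_{ij}=e_i-e_j$. The integral of $|\prod_j(t-e_j)|^{-1/2}$ equals [22]

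- $\pi/\mathsf M(\sqrt{e_{31}e_{42}},\sqrt{e_{32}e_{41}})$ over $(e_1,e_2)$ or $(e_3,e_4)$;
- $\pi/\mathsf M(\sqrt{e_{31}e_{42}},\sqrt{e_{21}e_{43}})$ over $(e_2,e_3)$.

In Eq. (3), the substitution $2g^2t=\sqrt{\Delta^2+2g^2q^2}$ gives the roots $\pm\epsilon$ and $1\pm\sqrt{\rho_1\rho_2}$. Hence

$$\frac{\partial n}{\partial\Delta^2}=\frac1{L\,\mathsf M(a,b)},\qquad\frac{\partial S}{\partial\Delta^2}=-\frac{2\pi}{L\,\mathsf M(b,\sqrt{b^2-a^2})}.$$

The first two integrals in Eq. (15) have the roots $0,\rho_1,\rho_2,1$. They give the same derivatives after one step of the mean. By Gauss's integral, $y+\pi^{-1}\int(m-P)w^{-2}ds$ also has derivative $1/[L\mathsf M(a,b)]$.

The two expressions for $S$ vanish at the barrier top. For $y>0$ the three expressions for $n$ equal $y$ at $\Delta=0$, and for $y\le0$ they vanish at $\epsilon^2=-y/g^2$. This fixes the constants of integration.

Finally, integrate $p=L/2-y/\rho+O(\rho^{-2})$ from $-r$ to $1+r$ through the upper half-plane. On the upper edges of $(0,\rho_1)$ and $(\rho_2,1)$, $p$ equals $i|p|$ and $-i|p|$, respectively. The imaginary part gives the remaining identity in Eq. (15). The real part gives

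$$\int_{-r}^0p\,d\rho+\int_1^{1+r}p\,d\rho=Lr+\frac L2-S+o(1).\tag{16}$$

Several bounds follow directly from Eq. (15). On $(\rho_1,\rho_2)$, use $\rho\le\rho_2$ and $1-\rho\le1-\rho_1$ for a lower bound. For upper bounds, use the monotonicity of $(\rho-\rho_1)/\rho$ and $(\rho_2-\rho)/(1-\rho)$. This gives

$$S\asymp g^2a^2b,\qquad S\le\tfrac12L\min\{\rho_2,1-\rho_1\}^{3/2}.\tag{17}$$

On $(0,\rho_1)$, the factor $\sqrt{(\rho_2-\rho)/(1-\rho)}$ lies between $\sqrt{\rho_2}\,(1-\rho/\rho_2)$ and $\sqrt{\rho_2}$. Therefore

$$1-\frac\zeta4\le\frac{4n}{L\rho_2^{3/2}\zeta}\le1 .\tag{18}$$

In particular, $S\asymp L\rho_2^{3/2}$ when $\zeta\le\frac14$, and $\zeta\asymp\min(1,n/S)$ in all cases.

Next put $Y(u)=\sqrt{(1-\rho_2u)/(1-u)}$. Then

$$\pi\sqrt{\rho_2}\,n_y=\int_0^\zeta\frac{Y\,du}{\sqrt{u(\zeta-u)}},\qquad-\sqrt{\rho_2}\,S_y=\int_\zeta^1\frac{Y\,du}{\sqrt{u(u-\zeta)}} .$$

Since $1\le Y\le(1-u)^{-1/2}$, we have $n_y\ge\rho_2^{-1/2}$, and $dS/dn=O(1)$ for $\zeta\ge\frac14$.

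For $\zeta\le\frac14$, insert $Y=1+Y_1u+O(u^2/\sqrt{1-u})$, with $Y_1=(1-\rho_2)/2$. The two integrals become

$$\pi\big[1+\tfrac12Y_1\zeta+O(\zeta^2)\big],\qquad \ln\frac4\zeta+\Lambda(\rho_2)+\tfrac12Y_1\zeta\ln\frac1\zeta+O(\zeta),$$

where

$$\Lambda(\rho_2)=\int_0^1\frac{Y-1}{u}\,du=\ln\frac4{1-\rho_2}-2\sqrt{\rho_2}\operatorname{artanh}\sqrt{\rho_2}$$

is bounded. Taking the ratio, we obtain for all $\zeta$

$$-\frac{dS}{dn}=\ln\frac4\zeta+\Lambda(\rho_2)+O(\zeta).\tag{19}$$

### B. Positions of the doublets

Assume $S\ge1$, and let primes denote $d/ds$. Define

$$k=\frac P{w^2},\qquad\kappa=\operatorname{artanh}\frac{\Delta w}m,\qquad\kappa'=-\frac sw\Big(\frac{w_+}{s^2+a^2}+\frac{w_-}{s^2+b^2}\Big).$$

The substitution $\tan\theta=e^\kappa\tan\varphi$ gives

$$\varphi'=k-\tfrac12\kappa'\sin2\varphi ,$$

with $\varphi(0)=\theta(0)$ and $\varphi-\theta\to0$ at infinity. By Eqs. (10) and (15),

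$$\Theta_\pm=\pi(n-\tfrac12)+\tfrac12\int_0^\infty\kappa'\sin2\varphi\,ds .\tag{20}$$

Put $R=\sqrt{s^2+a^2}$ and $f=\kappa'/k$. The explicit expressions give

$$k\ge\frac{g^2bR}w,\qquad|\kappa'|\le\frac2{wR},\qquad|f|\le\frac2{g^2bR^2},\qquad|f'|\le\frac C{g^2bR^3},\qquad w\le\frac Ra .$$

Let $u$ be one of $\kappa'$, $f'$ or $f\kappa'$. By Eq. (17), $|u/k|\le Ba^2/R^2$, with $B=O(S^{-1})$ in the first case and $B=O(S^{-2})$ in the other two. The square of $u/k$ is a rational function of bounded degree. Hence $u/k$ has a bounded number of intervals of monotonicity, and its total variation is $O(B)$.

Write $u=(u/k)(\varphi'+\frac12\kappa'\sin2\varphi)$ and integrate the first term by parts. Since $\int_0^\infty a^2R^{-3}ds=1$, we obtain, uniformly in the lower limit,

$$\int_s^\infty u\,e^{ij\varphi}\,ds=O(B),\qquad j=2,4 .\tag{21}$$

The same manipulation, with $f(0)=f(\infty)=0$, gives

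$$\int_0^\infty\kappa'\sin2\varphi\,ds=\int_0^\infty\Big(\tfrac14f\kappa'+\tfrac12f'\cos2\varphi-\tfrac14f\kappa'\cos4\varphi\Big)ds .$$

Consequently

$$\Theta_\pm=\pi\big(n-\tfrac12+\delta\big)+O(S^{-2}),\qquad\delta=\frac1{8\pi}\int_0^\infty\frac{\kappa'^2}k\,ds=O(S^{-1}).\tag{22}$$

For small $\zeta$, both $a$ and $b$ equal $\sqrt{\rho_2}\,[1+O(\sqrt\zeta)]$, and $w_\pm=\sqrt{1-\rho_2}+O(\sqrt\zeta)$. Using $\int_0^\infty s^2(s^2+\rho_2)^{-3}ds=\pi/(16\rho_2^{3/2})$, we find

$$\delta=\delta_0+O(\sqrt\zeta/S),\qquad\delta_0=\frac{1-\rho_2}{8L\rho_2^{3/2}} .\tag{23}$$

This also holds when $\zeta$ is not small, because $\delta$ and $\delta_0$ are both $O(1/S)$.

We also need the slope of the phase. Solving the linear equation for $\varphi_y$ gives

$$\partial_y\Theta_\pm=\frac\pi2+\int_0^\infty\Big(\frac m{Pw^2}+\frac{\kappa_y'}2\sin2\varphi\Big)\exp\Big(-\!\int_s^\infty\!\kappa'\cos2\varphi\Big)ds .$$

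The exponential is $1+O(1/S)$ by Eq. (21). Equation (15) gives $\pi n_y=\pi/2+\int m/(Pw^2)\,ds$. The function $\kappa_y=\Delta w/P^2$ decreases to zero, so

$$\int_0^\infty|\kappa_y'|\,ds=\kappa_y(0)=\frac{2\epsilon}{g^2a^2b^2}\le\frac{Cn_y}S .$$

Here we used $\epsilon/b\le\cot\vartheta_2\le n_y$. It follows that

$$\partial_y\Theta_\pm=\pi n_y\,[1+O(1/S)] .\tag{24}$$

Differentiating the last integral in Eq. (15) also gives $0\le n_{yy}\le\kappa_y(0)\,n_y$ and $0\le\nu_y\le\nu/(g^2ab)$. Thus

$$\frac{d\ln\omega}{dn}=O(1/S),\qquad\frac{d\ln\nu}{dn}=O(1/S).\tag{25}$$

### C. Evaluation of the Jost functions

Assume now that $S$ is large and $n\ge\frac14$. We shall prove

$$\ln T=\ln\big[\gamma_1(n)\gamma_2(\nu)\big]-S+\delta_0\ln\frac1\zeta+O(1/S).\tag{26}$$

Both equations (11) have the form $(GZ')'=Gp^2Z$, where primes now denote $d/dr$ and

$$p=\frac L2\,h(r)\sqrt{1+\frac{c_1}r},\qquad h(r)=\sqrt{\frac{r+c_2}{1+r}} .$$

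This is the momentum of Sec. IV A at $\rho=-r$ or $\rho=1+r$. Neither equation has a turning point. We compare each with the equation having momentum $p_0=\frac12\sqrt{1+4n_*/\xi}$ and coefficient $G_0(\xi)$, as follows.

| Case | $G$ | $(c_1,c_2)$ | $n_*$ | $G_0$ | Comparison solution | Its Jost function |
|---|---|---|---|---|---|---|
| 1 | $r$ | $(\rho_1,\rho_2)$ | $n$ | $\xi$ | $e^{-\xi/2}U(n+\frac12,1,\xi)$ | $1/\Gamma(n+\frac12)$ |
| 2 | $1+r$ | $(1-\rho_2,1-\rho_1)$ | $\nu$ | $1$ | $e^{-\xi/2}U(\nu,0,\xi)$ | $1/\Gamma(1+\nu)$ |

Here $U\sim\xi^{-\mu}$ is Kummer's function with first argument $\mu$ [22]. Comparison quantities carry a subscript 0. They are evaluated at equal values of the action

$$\sigma=\int_0^rp\,dr=\int_0^\xi p_0\,d\xi .$$

Put $M=Lc_2^{3/2}$, so that $M\ge2S$ by Eq. (17). Upper signs refer to case 1 and lower signs to case 2.

*An identity for $J$.* Let $W=GZ'$. Since $ZW$ increases to zero, $Z>0$ and $W<0$. Define

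$$I=(Gp)^{\pm1},\qquad\ell=\frac{d\ln I}{d\sigma},\qquad e^{\pm\eta}=\frac{|W|}{GpZ}.$$

Then $\eta\to0$ at infinity, and

$$\frac{d\eta}{d\sigma}=2\sinh\eta-\ell,\qquad\frac{d}{d\sigma}\ln\sqrt{|ZW|}=-\cosh\eta .$$

The function $X=\sqrt{|ZW|\,Ie^\eta}$ equals $|W|$ in case 1 and $Z$ in case 2. It satisfies $d\ln X/d\sigma=-e^{-\eta}$ and tends to $J$ at the origin. With $\mathcal C=\lim_{\sigma\to\infty}e^\sigma\sqrt{|ZW|}$, we obtain

$$\ln\frac J{\mathcal C}=-1+\tfrac12\big[\ln I+\eta\big]_{\sigma=1}+\int_0^1e^{-\eta}\,d\sigma+\int_1^\infty(\cosh\eta-1)\,d\sigma .\tag{27}$$

The same identity holds for the comparison equation.

*The difference $D=\ell-\ell_0$.* Put $r=c_1\sinh^2\tau$, and define

$$v=\frac{2\tau+\sinh2\tau}4,\qquad\mathcal K(v)=v\,\frac{\cosh^2\tau\pm\sinh^2\tau}{\sinh\tau\cosh^3\tau}.$$

The function $\mathcal K$ is positive, bounded, and even and analytic near $v=0$. It approaches 1 in case 1 and 0 in case 2, with remainder $O(v^{-1/2})$. Moreover,

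$$|v\,d\mathcal K/dv|\le C\min(v^2,v^{-1/2}),\qquad v\asymp\sqrt{r/c_1}+r/c_1 .$$

Let $\bar h$ be the mean of $h$ on $(0,r)$, with weight $\sqrt{1+c_1/r'}$. Then $\sigma=Lc_1v\bar h$. Define $\tilde h$ by $4n_*=Lc_1\tilde h$. Equation (18) and its mirror image under $\rho\to1-\rho$ give $1-c_1/(4c_2)\le\tilde h/h(0)\le1$. Direct differentiation yields

$$\sigma\ell=\frac{\bar h}h\,\mathcal K(v)+\frac{\sigma j}p,\qquad\sigma\ell_0=\mathcal K\Big(\frac\sigma{4n_*}\Big)=\mathcal K\Big(\frac{v\bar h}{\tilde h}\Big),\tag{28}$$

where $j=h'/h$ in case 1 and $j=-h'/h-1/(1+r)$ in case 2.

Since $h$ increases, $\sigma\le2rp$. Also $|j|\le2/r$. Thus $|\ell|$ and $\ell_0$ are at most $C/\sigma$, and $|d\ell_0/d\sigma|\le C/\sigma^2$.

For $r\le c_2$ we have

$$\sigma\asymp rp\asymp L\sqrt{c_2r(r+c_1)},\qquad \frac{\bar h}h=1+O\Big(\frac r{c_2}\Big),\qquad\ln\frac{\bar h}{\tilde h}=O\Big(\frac{r+c_1}{c_2}\Big),\qquad|j|\le\frac2{c_2}.$$

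Equation (28) and the bound on $v\,d\mathcal K/dv$ then give $|\sigma D|\le Cr/c_2$. Hence

$$|D|\le\frac CM\sqrt{\frac r{r+c_1}}\quad(r\le c_2),\qquad|D|\le\frac C{M+\sigma}\quad(\text{all }r).\tag{29}$$

In case 1 we need one more order. For $c_1\le r\le c_2$, put $t=\sqrt{c_1/r}+r/c_2$ and $h_1=h'(0)/h(0)=(1-c_2)/(2c_2)$. Up to errors $O(tr/c_2)$,

$$\frac{\bar h}h=1-\frac{h_1r}2,\qquad\frac{\sigma j}p=h_1r,\qquad\mathcal K(v)=\mathcal K\Big(\frac{v\bar h}{\tilde h}\Big).$$

In this range $\mathcal K=1+O(t)$, and both $p$ and $\sigma/r$ equal $\frac12L\sqrt{c_2}\,[1+O(t)]$. Therefore $\sigma D=h_1r/2+O(tr/c_2)$, and

$$\ell_0D\,d\sigma=\Big[\frac{1-c_2}{2M}+O\Big(\frac tM\Big)\Big]\frac{dr}r .\tag{30}$$

*Comparison of the solutions.* The difference $d=\eta-\eta_0$ obeys

$$\frac{dd}{d\sigma}=\mathcal B\,d-D,\qquad\mathcal B=2\,\frac{\sinh\eta-\sinh\eta_0}{\eta-\eta_0}\ge2 .$$

Integrating backward from infinity gives $|d|\le C/(M+\sigma)$. The same argument, applied to $\eta_0$ alone, gives $0\le\eta_0\le C/\sigma$. For $\sigma\ge1$ it also gives $\eta_0=\ell_0/2+O(\sigma^{-2})$ and $\mathcal B=2+O(\sigma^{-2})$. Expanding the hyperbolic cosine,

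$$\int_1^\infty(\cosh\eta-\cosh\eta_0)\,d\sigma=\frac12\int_1^\infty\ell_0\,d\;d\sigma+O(1/M)=\frac14\int_1^\infty\ell_0D\,d\sigma+O(1/M).$$

In the last step we substituted $2d=D+dd/d\sigma+O(\sigma^{-2}/M)$ and integrated the derivative by parts.

By Eq. (29), the regions $r\le c_1$ and $r\ge c_2$ contribute $O(1/M)$ to $\int|\ell_0D|\,d\sigma$. In case 2 so does the region between them, since $\mathcal K=O(\sqrt{c_1/r})$ there.

In case 1, the lower limit may be moved to zero at a cost $O(1/M)$, because $|D|\le C\sigma/(nM)$ for $\sigma\le1$. Equation (30), with $\int_{c_1}^{c_2}t\,dr/r=O(1)$, then gives

$$\frac14\int_1^\infty\ell_0D\,d\sigma=\delta_0\ln\frac1\zeta+O(1/M).$$

The terms $\eta(1)$ and $\int_0^1e^{-\eta}d\sigma$ in Eq. (27) differ from their comparison values by $O(1/M)$. The quantity $\ln(I/I_0)$ changes by $\int_0^1D\,d\sigma=O(1/M)$ between $\sigma=0$ and $\sigma=1$. At the origin, $I/I_0$ tends to 1 in case 1 and to $\nu/\Delta^2$ in case 2.

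For the comparison equations, $\sigma=\xi/2+n_*\ln(\xi/n_*)+n_*+o(1)$, so $\mathcal C_0=2^{-1/2}(e/n_*)^{n_*}$. Collecting terms,

$$J_1=\frac{\mathcal C_1\gamma_1(n)}{\sqrt\pi}\,e^{\delta_0\ln(1/\zeta)+O(1/S)},\qquad J_2=\frac{\mathcal C_2\gamma_2(\nu)}{\sqrt\pi\,\Delta}\,e^{O(1/S)} .$$

The normalization of $Z_1$ and $Z_2$, together with Eq. (16), gives $\mathcal C_1\mathcal C_2=\frac L2e^{L/2-S}$. Substitution in Eq. (12) proves Eq. (26).

### D. Splitting from the doublet phases

We can now prove the theorem. Consider the energies with $|n-N-\frac12|\le\frac14$. By Eq. (19) and $\zeta\asymp\min(1,n/S)$, we have $|dS/dn|\le C\ln(2+S)$ there. For large $S_*$, this whole interval therefore lies below the barrier. Across it, $S$ stays comparable to $S(E_N)$, and $\ln\zeta$ changes by $O(1)$. By Eq. (25), $\omega$ changes by a factor $1+O(1/S)$.

Equations (8) and (22) place both levels in this interval, with

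$$n(E_{\pm,N})=N+\tfrac12-\delta+O(S^{-2}).\tag{31}$$

This proves $|E_{\pm,N}-E_N|\le C\omega/S$.

Let $F=\ln(\gamma_1\gamma_2)-S$. Standard digamma bounds give $d\ln\gamma_1/dn=O(1)$ and $0<d\ln\gamma_2/d\nu<1/(2\nu)$. Equations (19) and (25) then imply $dF/dn=\ln(1/\zeta)+O(1)$. Combining this with Eqs. (26) and (31),

$$\ln T(E_{-,N})=F(E_N)+(\delta_0-\delta)\ln\frac1\zeta+O(1/S).$$

By Eq. (23), the middle term is $O(\sqrt\zeta\,\ln(1/\zeta)/S)=O(1/S)$. The logarithmic correction to the Jost function thus cancels against the shift of the level.

Finally, Eqs. (8) and (9) give

$$\Theta_+(E_{+,N})-\Theta_+(E_{-,N})=\arctan T(E_{-,N}).$$

Since $T=O(e^{-S})$, the mean value theorem and Eq. (24) yield Eq. (4). ∎

To prove the corollary, note that $\bar\omega^2=\rho_2+\rho_1(1-\rho_2)$. At the bottom of the well, $\rho_1=0$ and $\rho_2=\bar\omega^2$, and Eq. (15) gives $\nu=\nu_0$ and $S=S_0\asymp L\bar\omega^3$. Equation (18) shows that $\zeta\asymp n/S_0$. Thus $E_N$ exists, $S(E_N)\asymp S_0$, and $\omega=\bar\omega\,[1+O(n/S_0)]$.

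Because $|d\Lambda/d\rho|\le1/(1-\rho)$, we have $\Lambda(\rho_2)=\Lambda(\bar\omega^2)+O(\zeta)$. Equations (18) and (19) become

$$-\frac{dS}{dn}=\ln\frac Kn+O(n/S_0),\qquad K=L\bar\omega^3e^{\Lambda(\bar\omega^2)} .$$

Integration gives $S=S_0-n\ln(K/n)-n+O(n^2/S_0)$. Equation (25) gives $\gamma_2(\nu)=\gamma_2(\nu_0)[1+O(n/S_0)]$. Inserting these in Eq. (4) yields Eq. (5). ∎

## V. Experimental prospects

An equal superposition of the two members of a doublet evolves into its mirror image in the time $\pi/(E_{+,N}-E_{-,N})$. Equation (6) shows that, for a slow oscillator and a thick barrier, this time is exponentially shorter than the variational estimate. At $\epsilon=\frac12$, for example, the exponent is $1.07g^2$ in place of $1.5g^2$.

Near threshold, Eq. (5) gives a ground splitting of approximately $\bar\omega\sqrt{24S_0/\pi}\,e^{-S_0}$. At fixed $S_0$, the tunneling time in units of $\omega_0^{-1}$ therefore grows only as $(\Omega/\omega_0)^{1/3}$.

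The nonadiabatic factor matters when $\Delta\lesssim g$. In that range $\gamma_2$ departs appreciably from 1, and it vanishes as $\sqrt{2\pi\nu}$ for small $\nu$. Trapped-ion simulators, in which the critical behavior of the model has been observed [23], allow $g$ and $\Delta$ to be tuned separately and are a natural setting for a test.

We have not computed $S_*$ or $C$, so the theorem does not supply numerical error bars for a particular device. It also does not cover doublets whose barrier action is of order one, such as those in the examples proposed in Ref. [6]. For these, the exact relations (8), (9) and (12) still hold.

## VI. Conclusions

The splitting of every Rabi doublet with large barrier action is given by Eq. (4), with a relative error of optimal order $1/S$ that is uniform in the coupling, the qubit frequency and the doublet index. The oscillator can be treated as a particle in the effective double well across this entire range, provided that the usual double-well splitting is multiplied by $\gamma_2(N-g^2-E_N)$. The two Gamma functions in the result have a common origin: they are the leading terms of the two Jost functions in the exact factorization (12).
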